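\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\et}{\boldsymbol\eta}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\bmo}{{\rm BMO}}

\title{Multidimensional BSDEs with rough drivers:\\ a necessary and sufficient condition for global solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider systems of backward stochastic differential equations (BSDEs) with a Lipschitz generator, a bounded terminal value and a nonlinear drift driven by a deterministic geometric rough path. Diehl and Friz solved the scalar equation. The results known to us for systems require small data, a special structure or a driver in the Young regime. We determine exactly which rough paths make all such systems globally solvable. If $S$ is the path of iterated integrals of the driver, the condition is that $\liminf_n\sqrt n\,|S_{t_n}-S_{t_{n+1}}|=0$ along every decreasing sequence of times. Under this condition the solution is unique and is the limit of the classical solutions with smoothed drivers. Otherwise there is a system with bounded smooth coefficients and zero generator whose solution explodes almost surely. In particular, almost every Brownian path is a good driver, whereas almost every fractional Brownian path with Hurst index below $1/2$ makes a system of two equations explode. The local theory uses the random exponential weights of Li, Zhang and Fan. An application to parabolic systems is given.
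\end{abstract}

\noindent\textbf{Keywords:} Backward stochastic differential equation; Rough path; Existence and uniqueness; Stochastic monotonicity condition; Explosion; Wong--Zakai approximation.

\noindent\textbf{MSC:} 60H10, 60L20, 60H30.

\section{Introduction}

Nonlinear BSDEs with Lipschitz generators were solved in any dimension by Pardoux and Peng \cite{PP90}. The same authors added a second, independent Brownian noise in order to represent stochastic PDEs \cite{PP94}. Rough path theory \cite{Lyons,FV} suggests freezing this second noise and treating its trajectory as a deterministic input. One then obtains the equation studied here:
\begin{equation}\label{BSDE}
Y_t=\xi+\int_t^T g(s,Y_s,Z_s)\dd s+\sum_{i=1}^m\int_t^T H_i(X_s,Y_s)\,\dd\et^i_s-\int_t^T Z_s\dd B_s,\qquad t\in[0,T].
\end{equation}
In \eqref{BSDE}, $Y$ takes values in $\R^k$, $B$ is a Brownian motion, $X$ is an It\^o process and $\et$ is a geometric $p$-rough path. The terminal value $\xi$ is bounded, the generator $g$ is Lipschitz, and the fields $H_i$ are bounded and smooth. Without the martingale term, the equation has a global solution for every $\et$. Without the rough term, it has one for every $k$. The problem is whether this remains true when both terms are present.

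Let us review what is known. Diehl and Friz \cite{DF} introduced \eqref{BSDE} and proved existence, uniqueness and continuity in $\et$ for $k=1$. They remove the rough term by the flow of $H$. This produces a generator of quadratic growth in $z$, to which the scalar theory of Kobylanski \cite{Kob} applies. That theory does not extend to systems. A quadratic system with bounded data may have no bounded solution \cite{FdR} or several \cite{Wang}, and global results such as \cite{FHT} need structural assumptions. Liang and Tang \cite{LT} solved the multidimensional rough equation in three cases: the terminal value and the driver are small; each component of $H$ depends only on the same component of $y$; or $H$ is linear. In the Young regime $p<2$, global results were obtained by Diehl and Zhang \cite{DZ} and by Becherer and Sun \cite{BS}. In the literature on rough BSDEs known to us, which extends to 2025, there is neither a global existence theorem nor a counterexample for general nonlinear systems with $p\ge2$. This includes the case of a fixed Brownian trajectory.

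We settle the problem for each individual driver. By Theorem \ref{main}, all systems \eqref{BSDE} driven by $\et$ have bounded solutions if and only if the path $S_t=\et_{0,t}$ satisfies
\[
\liminf_{n\to\infty}\sqrt n\,|S_{t_n}-S_{t_{n+1}}|=0\qquad\text{whenever } T\ge t_1>t_2>\cdots\ge 0 .
\]
For $p\le4$, only the first level $\eta$ of the rough path matters, and two equations suffice for a counterexample. The condition holds for $p\le2$ and for almost every Brownian path. It fails for almost every fractional Brownian path with Hurst index below $1/2$. When it fails, the classical solutions with smoothed drivers diverge almost surely for suitable data (Theorem \ref{blow}). The failure therefore persists for any notion of solution that is consistent with smooth approximation.

Our starting point is the work of Li, Zhang and Fan \cite{LZF}; see \cite{EH} for an earlier use of random weights and \cite{ZLHF} for a later development. They allow a generator to have random monotonicity and Lipschitz coefficients $\mu$ and $\nu$. These are absorbed into the weight $\exp\int(\beta\mu+\frac\rho2\nu^2)\dd s$, and a fixed point is sought in the variable $z$ alone. No comparison theorem is involved, so the dimension plays no role. After the flow transformation, \eqref{BSDE} has this form with $\mu\approx1+\eps|Z|^2$ and $\nu\approx1+\eps|Z|$, where $\eps$ is the distance of the flow from the identity. We build the weight from the solution itself and make it integrable by shortening the interval. This gives local existence, uniqueness and stability, which enter both halves of the theorem. Local existence is also within reach of the small-data arguments of \cite{Tev,LT}, and the link between quadratic generators and stochastic Lipschitz coefficients appears in \cite{BC}. The new points are the criterion, the global bound and the exploding solutions.

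Three further ideas are borrowed. The convexity of balls used in Proposition \ref{ball} is familiar from martingales on manifolds \cite{Ken,Dar}. The tangential steps in Section 4 are those of balancing games \cite{Spe,KS}. The chain of that section is started from the infinite past by regeneration, as in coupling from the past \cite{PW}.

Section 2 contains the definition of a solution, a motivating computation and the local theory. Section 3 states the main result, proves sufficiency, and treats examples, stability and PDEs. Section 4 proves necessity.

\section{Preliminaries}

\subsection{Notation and the definition of a solution}

Let $B$ be a $d$-dimensional Brownian motion with augmented natural filtration $(\F_t)$, and write $\E_t=\E[\,\cdot\,|\F_t]$. For processes on an interval $[a,b]$, let $\|Y\|_\infty$ be the essential supremum of $\sup_t|Y_t|$, and put
\[
\|\phi\|_*:=\sup_{t\in[a,b]}\Big\|\E_t\int_t^b|\phi_s|\dd s\Big\|_\infty,\qquad \|Z\|_\bmo:=\big\||Z|^2\big\|_*^{1/2}.
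\]
Successive conditioning gives the classical inequalities
\begin{equation}\label{JN}
\E_t\Big(\int_t^b|\phi_s|\dd s\Big)^n\le n!\,\|\phi\|_*^n,\qquad
\E_t\exp\int_t^b|\phi_s|\dd s\le\frac1{1-\|\phi\|_*}\quad\text{if }\|\phi\|_*<1 .
\end{equation}

Fix $p\ge1$, and equip the truncated tensor algebra $E=\bigoplus_{j=0}^{\lfloor p\rfloor}(\R^m)^{\otimes j}$ with its Euclidean norm. A \emph{smooth driver} is a piecewise $C^1$ path in $\R^m$, identified with its iterated integrals. A \emph{geometric $p$-rough path} $\et=(\et_{s,t})$ is a limit of smooth drivers in the $p$-variation metric \cite{FV}. Convergence of drivers always refers to this metric. We write $\eta$ for the underlying path in $\R^m$ and set $S_t:=\et_{0,t}\in E$.

Let $w(s,t)$ be the $p$-th power of the homogeneous $p$-variation of $\et$ on $[s,t]$. It is continuous and superadditive, it vanishes on the diagonal, and the $j$-th level of $\et_{s,t}$ is at most $Cw(s,t)^{j/p}$. Since $S_t-S_s=S_s\otimes(\et_{s,t}-1)$,
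\begin{equation}\label{chen}
C^{-1}|\et_{s,t}-1|\le|S_t-S_s|\le C|\et_{s,t}-1|.
\end{equation}
For a path $\rho$ and an interval $I$, $\osc(\rho,I)$ denotes the diameter of $\rho(I)$.

The data satisfy the following assumptions, with a constant $K\ge1$.
\begin{itemize}
\item[(H1)] $\xi$ is $\F_T$-measurable and $\R^k$-valued, and $\|\xi\|_\infty\le K$.
\item[(H2)] $g:\Omega\times[0,T]\times\R^k\times\R^{k\times d}\to\R^k$ is progressively measurable and $K$-Lipschitz in $(y,z)$, and $|g(t,0,0)|\le K$.
\item[(H3)] $X_t=X_0+\int_0^t\theta_s\dd s+\int_0^t\sigma_s\dd B_s$ takes values in $\R^l$, where $\theta$ and $\sigma$ are progressively measurable and bounded by $K$.
\item[(H4)] $H_1,\dots,H_m\in C_b^\infty(\R^l\times\R^k;\R^k)$, that is, they are bounded together with all their derivatives.
\end{itemize}

For $s\le t$, let $\Psi_{s,t}(x,y)$ be the value at time $t$ of the solution of the rough differential equation $\dd y_r=-H(x,y_r)\dd\et_r$, $y_s=y$. Let $\|\cdot\|_{C^3}$ be the largest of the suprema of the operator norms of the derivatives in $(x,y)$ of orders $0$ to $3$. If $\et'$ is a second driver, with flow $\Psi'$, we put
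\[
\eps(a,b):=\sup_{a\le s\le t\le b}\|\Psi_{s,t}(x,y)-y\|_{C^3},\qquad
\gamma(\et,\et'):=\sup_{s\le t}\|\Psi_{s,t}-\Psi'_{s,t}\|_{C^3}.
\]

\begin{lem}\label{flow}
The maps $(x,y)\mapsto(x,\Psi_{s,t}(x,y))$ form a flow of smooth diffeomorphisms. There is $C=C(H,\et)$ such that
\begin{equation}\label{epsb}
\eps(a,b)\le C\big(\osc(S,[a,b])+w(a,b)\big).
\end{equation}
Moreover, $\gamma(\et,\et^j)\to0$ if $\et^j\to\et$.
\end{lem}

\begin{proof}
We use three standard facts about rough differential equations with $C_b^\infty$ fields \cite[Chapters 10 and 11]{FV}. Each holds uniformly in the initial time and point, and for drivers in a bounded set.
\begin{itemize}
\item[(a)] The solutions form a flow of smooth diffeomorphisms whose derivatives of each positive order are bounded.
\item[(b)] A solution increment on $[s,t]$ differs from its step-$\lfloor p\rfloor$ Euler approximation by at most $Cw(s,t)^\vartheta$, for some $\vartheta>1$. In particular, the increment is at most $C(|\et_{s,t}-1|+w(s,t))$.
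\item[(c)] The solution depends continuously on the driver in the supremum norm.
\end{itemize}
Apply (a) to the fields $(0,H_i)$ on $\R^{l+k}$. The flow and its derivatives up to order three solve the formally differentiated equation. The fields of this equation are polynomials in the derivative variables, with $C_b^\infty$ coefficients. By (a), they can be cut off to $C_b^\infty$ fields without changing these solutions. Now (b) and \eqref{chen} give \eqref{epsb}, and (c) gives the last assertion.
\end{proof}

As in \cite{DF}, solutions are defined through the flow. Below, $\sigma^j$ and $Z^j$ denote columns.

\begin{dfn}\label{def}
Let $Y$ be continuous and adapted, and let $Z$ be progressively measurable with $\int_a^b|Z|^2\dd t<\infty$ a.s. The pair $(Y,Z)$ is a \emph{solution on $[a,b]$} if $U_t:=\Psi_{t,b}(X_t,Y_t)$ satisfies $\dd U_t=\Gamma_t\dd t+V_t\dd B_t$, where
\begin{equation}\label{defsol}
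\begin{aligned}
V_t&=D_x\Psi\,\sigma_t+D_y\Psi\,Z_t,\\
\Gamma_t&=D_x\Psi\,\theta_t-D_y\Psi\,g(t,Y_t,Z_t)+\frac12\sum_{j=1}^dD^2\Psi\big[(\sigma^j_t,Z^j_t),(\sigma^j_t,Z^j_t)\big].
\end{aligned}
\end{equation}
Here the derivatives are those of $\Psi_{t,b}$ at $(X_t,Y_t)$. A solution of \eqref{BSDE} on $[a,T]$ is also required to satisfy $Y_T=\xi$. A solution is \emph{bounded} if $\|Y\|_\infty<\infty$. It is \emph{admissible} if $\E\sup_t|Y_t|^4<\infty$ and $\E\exp(c\int_a^b|Z|^2\dd t)<\infty$ for some $c>0$.
\end{dfn}

For a smooth driver we have $\partial_t\Psi_{t,b}=D_y\Psi_{t,b}\,H\dot\eta_t$, so by It\^o's formula this is the usual notion of solution. For $t\le c\le b$, the map $(x,\Psi_{t,b})$ is the composition of $(x,\Psi_{t,c})$ with a diffeomorphism that does not depend on $t$. By It\^o's formula and the chain rule, $(Y,Z)$ is therefore a solution on $[a,b]$ if and only if it is one on both $[a,c]$ and $[c,b]$. We shall restrict and paste solutions without further comment.

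Suppose that $\eps:=\eps(a,b)\le\frac12$. Then $y\mapsto\Psi_{t,b}(x,y)$ has a $2$-Lipschitz inverse, and $(D_y\Psi)^{-1}$ has norm at most $2$. Hence the relations $u=\Psi_{t,b}(X_t,y)$ and $v=D_x\Psi\sigma_t+D_y\Psi z$ determine $(y,z)$ from $(u,v)$. They give
\begin{equation}\label{change}
\begin{gathered}
|y-u|\le\eps,\qquad |z|\le2|v|+C,\qquad|v|\le2|z|+C,\\
|y-y'|\le2|u-u'|,\qquad|z-z'|\le2|v-v'|+C\eps(1+|v'|)|u-u'|.
\end{gathered}
\end{equation}
Let $G(t,u,v)$ be $-\Gamma_t$, written in these variables. Then $(Y,Z)$ is a solution with $Y_b=\zeta$ if and only if
\begin{equation}\label{Q}
U_t=\zeta+\int_t^bG(s,U_s,V_s)\dd s-\int_t^bV_s\dd B_s,\qquad t\in[a,b].
\end{equation}
The second and third derivatives of $\Psi$ are at most $\eps$. Thus \eqref{defsol}, \eqref{change} and (H2) give a constant $L\ge1$, depending only on $K$ and the dimensions, such that
\begin{align}
|G(t,u,v)|&\le L(1+|u|+|v|+\eps|v|^2),\label{G1}\\
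|G(t,u,v)-G(t,u',v')|&\le L(1+\eps|u'|+\eps|v'|^2)|u-u'|+L(1+\eps|v|+\eps|v'|)|v-v'|.\label{G2}
\end{align}
To obtain \eqref{G2}, change $v$ into $v'$ first and then $u$ into $u'$.

\subsection{A motivating computation}

The following heuristic explains the factor $\sqrt n$. It is not used in the proofs.

Read \eqref{BSDE} forward in time, with $k=2$ and $g=0$, and regard $Z$ as a control. Let $|Y|=R$ be large. A martingale step of unit length, orthogonal to $Y$, increases $|Y|^2$ by exactly $1$. If $H$ oscillates on the unit scale, this step can place $Y$ where the next increment of $\eta$ pushes it inward. An increment of size $a$ then decreases $|Y|^2$ by about $2aR$. So each increment of size $1/R$ lowers $|Y|^2$ by about one unit in total.

A sequence of increments of sizes $n^{-1/2}$ should therefore bring $Y$ from infinity into a bounded set. Read backward, this is an explosion from bounded data. For $k=1$ there is no orthogonal direction, in agreement with \cite{DF}.

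\subsection{A priori estimates}

We first record the results of Li, Zhang and Fan \cite[Proposition 2.2 and Corollary 3.2]{LZF} in the form needed here. Their parameters are taken to be $\beta=1$ and $\rho=2$.

\begin{lem}\label{LZF}
Let $\mu,\nu,f$ be nonnegative progressively measurable processes on $[t,b]$. Put $A_s=\int_t^s(\mu_r+\nu_r^2)\dd r$, and assume that $A_b<\infty$ a.s.
\begin{itemize}
\item[(i)] Let $\dd y_s=-\phi_s\dd s+z_s\dd B_s$ with $|\phi|\le f+\mu|y|+\nu|z|$. If $\sup_se^{A_s}|y_s|$ and $\int_t^be^{A_s}f_s\dd s$ are square integrable, then, for a universal constant $C_0$,
\[
\E_t\Big[\sup_{s}e^{2A_s}|y_s|^2+\int_t^be^{2A_s}|z_s|^2\dd s\Big]\le C_0\,\E_t\Big[e^{2A_b}|y_b|^2+\Big(\int_t^be^{A_s}f_s\dd s\Big)^2\Big].
\]
\item[(ii)] Let the generator $F(s,y)$ be $\mu_s$-Lipschitz in $y$, and let $e^{A_b}|\zeta|+\int_t^be^{A_s}|F(s,0)|\dd s$ be square integrable. Then the BSDE with generator $F$ and terminal value $\zeta$ has a unique solution with $\E[\sup_se^{2A_s}|y_s|^2+\int_t^be^{2A_s}|z_s|^2\dd s]<\infty$.
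\end{itemize}
\end{lem}

In \cite{LZF}, the bound in (i) is imposed on a generator for all $(y,z)$. Our version follows by taking as generator the radial truncation of $\phi_s$ at the level $f_s+\mu_s|y|+\nu_s|z|$.

The next estimate confines a solution to a slowly growing ball. The flow adds only $O(R\eps)$ to the squared radius, although $\|Z\|_\bmo^2$ may be of order $R^2$.

\begin{pro}\label{ball}
Let $(Y,Z)$ be a solution on $[a,b]$ with $\|Y\|_\infty\le R$, where $R\ge1$. If $8LR\,\eps(a,b)\le1$, then
\begin{equation}\label{balle}
\|Y\|_\infty^2\le\|Y_b\|_\infty^2+3R\,\eps(a,b)+28L^2R^2(b-a).
\end{equation}
Moreover, every bounded solution, on any interval, has $\|Z\|_\bmo<\infty$ and is admissible.
\end{pro}

\begin{proof}
We have $|U|\le2R$, so \eqref{G1} gives
\[
2|U||G(t,U,V)|\le4LR(3R+|V|+\eps|V|^2)\le28L^2R^2+\tfrac34|V|^2 .
\]
Apply It\^o's formula to $|U|^2$, localize, and use the boundedness of $U$. This yields
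\[
|U_t|^2+\tfrac14\E_t\int_t^b|V_s|^2\dd s\le\|Y_b\|_\infty^2+28L^2R^2(b-a).
\]
Since $|Y_t|^2-|U_t|^2\le\eps(|Y_t|+|U_t|)\le3R\eps$, we obtain \eqref{balle}. By \eqref{change} we also obtain $\|Z\|_\bmo<\infty$. By \eqref{epsb}, any interval splits into finitely many on which $8LR\eps\le1$. Admissibility then follows from \eqref{JN}.
\end{proof}

\subsection{The local theory}

Given two pairs $(U,V)$ and $(U',V')$, inequality \eqref{G2} provides the random coefficients
\begin{equation}\label{munu}
\mu=L(1+\eps|U'|+\eps|V'|^2),\qquad\nu=L(1+\eps|V|+\eps|V'|).
\end{equation}

\begin{pro}\label{uniq}
A bounded solution $(Y',Z')$ and an admissible solution $(Y,Z)$ with the same terminal value coincide.
\end{pro}

\begin{proof}
Consider a subinterval $[a,b]$ with $\eps\le\frac12$, and the weight $A$ associated with \eqref{munu}. We have
\[
A_b\le C+C\eps\int_a^b(|Z|^2+|Z'|^2)\dd t,
\]
with $C$ independent of the subinterval. Both solutions are admissible, so $\E e^{4A_b}<\infty$ on each interval of a sufficiently fine partition. By the Cauchy--Schwarz inequality, $\sup_se^{A_s}|U_s-U'_s|$ is then square integrable. If $Y_b=Y_b'$, Lemma \ref{LZF}(i) with $f=0$ gives $(U,V)=(U',V')$ on $[a,b]$. Backward induction over the partition finishes the proof.
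\end{proof}

For $R\ge1$, call $[a,b]$ \emph{$R$-short} if
\[
\delta(a,b):=\max\{b-a,\eps(a,b)\}\le(100LR)^{-2}.
\]
By \eqref{epsb}, all intervals of sufficiently small length are $R$-short. Suppose that on such an interval $\|U\|_\infty$, $\|U'\|_\infty$, $\|V\|_\bmo$ and $\|V'\|_\bmo$ are at most $2R$. Then, with $\delta=\delta(a,b)$,
\begin{equation}\label{small}
\begin{gathered}
\|G(\cdot,U,V)\|_*\le L(3R\delta+2R\sqrt\delta+4R^2\delta)\le9LR\sqrt\delta\le\tfrac12,\\
\|\mu\|_*\le6LR^2\delta\le10^{-3},\qquad\|\nu\|_\bmo\le2L\sqrt\delta\le\tfrac1{50}.
\end{gathered}
\end{equation}
In particular, \eqref{JN} gives
\begin{equation}\label{weight}
\E_t\exp\Big(4\int_t^b(\mu_s+\nu_s^2)\dd s\Big)\le2 .
\end{equation}

\begin{pro}\label{local}
Let $[a,b]$ be $R$-short, and let $\zeta$ be $\F_b$-measurable with $\|\zeta\|_\infty\le R$. There is a bounded solution on $[a,b]$ with $Y_b=\zeta$. It satisfies $\|U\|_\infty\le2R$, $\|V\|_\bmo\le2R$ and
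\begin{equation}\label{near}
\|Y_a-\E_a\zeta\|_\infty\le10LR\sqrt{\delta(a,b)} .
\end{equation}
\end{pro}

\begin{proof}
Let $(y,z)$ be a square integrable solution of $\dd y=-\phi\,\dd t+z\,\dd B$. Taking conditional expectations, and then applying It\^o's formula to $|y|^2$, gives
\begin{equation}\label{lin}
\|y\|_\infty\le\|y_b\|_\infty+\|\phi\|_*,\qquad\|z\|_\bmo\le\|y_b\|_\infty+2\|\phi\|_* .
\end{equation}

Following \cite{LZF}, we freeze the second variable only. Let $\pi$ be the projection onto the ball of radius $2R$, and let $\|V\|_\bmo\le2R$. The generator $u\mapsto G(t,\pi(u),V_t)$ has the random Lipschitz coefficient $L(1+2R\eps+\eps|V_t|^2)$, which satisfies the bound on $\mu$ in \eqref{small}. By \eqref{JN} and \eqref{G1}, Lemma \ref{LZF}(ii) applies and gives a solution $(U,\bar V)$ with terminal value $\zeta$. By \eqref{small} and \eqref{lin}, both $\|U\|_\infty$ and $\|\bar V\|_\bmo$ are at most $2R$. In particular, $\pi(U)=U$.

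Let $V'$ be a second input, with output $(U',\bar V')$, and put $\kappa=\|G(\cdot,U,V)-G(\cdot,U',V')\|_*$. Then $\|U-U'\|_\infty\le\kappa$ by \eqref{lin}. Hence \eqref{G2} and \eqref{small} give $\kappa\le\frac12\kappa+\frac1{50}\|V-V'\|_\bmo$, and so
\[
\|\bar V-\bar V'\|_\bmo\le2\kappa\le\tfrac2{25}\|V-V'\|_\bmo .
\]
The map $V\mapsto\bar V$ is thus a contraction of a complete metric space, and its fixed point solves \eqref{Q}. Finally, $|Y_a-\E_a\zeta|\le\eps+\|G(\cdot,U,V)\|_*$, which gives \eqref{near}.
\end{proof}

\begin{pro}\label{pert}
Let $(Y,Z)$ be a solution on $[a_0,T]$ with $\|Y\|_\infty\le R$. There are positive constants $\gamma_0,\alpha,C$, depending only on $R,K,H,\et,T$ and the dimensions, with the following properties.
\begin{itemize}
\item[(i)] If $\gamma:=\gamma(\et,\et')\le\gamma_0$, then the equation with driver $\et'$ and the same data has a bounded solution $(Y',Z')$ on $[a_0,T]$, and
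\[
\|Y-Y'\|_\infty+\|Z-Z'\|_\bmo\le C\gamma .
\]
\item[(ii)] If $(Y',Z')$ solves the same equation as $(Y,Z)$ with another terminal value, and $\|Y'\|_\infty\le R$, then
\[
\E\Big[\sup_t|Y_t-Y'_t|^2+\int_{a_0}^T|Z-Z'|^2\dd t\Big]\le C\big(\E|Y_T-Y'_T|^2\big)^\alpha .
\]
\end{itemize}
\end{pro}

\begin{proof}
Fix a partition into intervals with $\delta(a,b)\le\frac12(100L(R+1))^{-2}$. If $\gamma_0$ is small, these intervals are $(R+1)$-short for both drivers. On one of them, consider bounded solutions for $\et$ and $\et'$ with terminal values $\zeta,\zeta'$ bounded by $R+1$. By Proposition \ref{uniq}, they are the solutions of Proposition \ref{local}.

Let $G'$ be the transformed generator for $\et'$. The values of $y$ attached to a given $(u,v)$ by the two flows differ by at most $2\gamma$, and the values of $z$ by at most $C\gamma(1+|v|)$. Together with \eqref{defsol} and \eqref{change}, this gives
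\begin{gather}
f:=|G(\cdot,U',V')-G'(\cdot,U',V')|\le C\gamma(1+|V'|^2),\notag\\
|Y-Y'|\le2|U-U'|+2\gamma,\qquad|Z-Z'|\le2|V-V'|+C(|U-U'|+\gamma)(1+|V'|).\label{back}
\end{gather}
Apply Lemma \ref{LZF}(i) on $[t,b]$, with this $f$ and the coefficients \eqref{munu}. The Cauchy--Schwarz inequality, \eqref{weight} and \eqref{JN} yield
\begin{equation}\label{locst}
\E_t\Big[\sup_{s\in[t,b]}|U_s-U'_s|^2+\int_t^b|V-V'|^2\dd s\Big]\le C\big(\E_t|\zeta-\zeta'|^4\big)^{1/2}+C\gamma^2 .
\end{equation}

For (i), \eqref{back} and \eqref{locst} give $\|Y-Y'\|_\infty+\|Z-Z'\|_\bmo\le C(\|\zeta-\zeta'\|_\infty+\gamma)$ on $[a,b]$. We construct $(Y',Z')$ backward along the partition by Proposition \ref{local}. If $\gamma_0$ is small, the last estimate keeps $|Y'|\le R+1$ at every partition point, so the construction reaches $a_0$.

For (ii), take $\gamma=0$ and $t=a$ in \eqref{locst}, and take expectations. The variables $\zeta-\zeta'$ and $U-U'$ are bounded, and $\int_a^b|V'|^2\dd s$ is bounded in $L^2$ by \eqref{JN}. With \eqref{back}, the expectation in (ii), restricted to $[a,b]$, is therefore at most $C(\E|\zeta-\zeta'|^2)^{1/4}$. It remains to iterate over the partition.
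\end{proof}

\section{Main result}

\subsection{Existence and uniqueness}

For a continuous path $\rho$ from $[0,T]$ to a Euclidean space, we introduce the following condition.
\begin{itemize}
\item[(C)] For every sequence $t_1>t_2>\cdots$ in $[0,T]$, \ $\displaystyle\liminf_{n\to\infty}\sqrt n\,|\rho_{t_n}-\rho_{t_{n+1}}|=0$.
\end{itemize}

\begin{thm}[\bf Existence and uniqueness]\label{main}
Let $\et$ be a geometric $p$-rough path, $p\ge1$. The following statements are equivalent.
\begin{itemize}
\item[(i)] The path $S=\et_{0,\cdot}$ satisfies {\rm(C)}.
\item[(ii)] For every $k$ and all data satisfying {\rm(H1)--(H4)}, BSDE \eqref{BSDE} has a bounded solution on $[0,T]$.
\end{itemize}
In that case, the solution is unique among admissible solutions and $\|Z\|_\bmo<\infty$. Moreover, $\|Y\|_\infty$ is bounded by a constant depending only on $K,H,\et,T$ and the dimensions.
\end{thm}

The implication (ii)$\Rightarrow$(i) follows from the next, stronger statement. Its proof occupies Section 4.

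\begin{thm}[\bf Explosion]\label{blow}
Suppose that $S$ violates {\rm(C)}, and let $g=0$. There are a dimension $k$, fields $H_i\in C_b^\infty(\R^k;\R^k)$, a bounded terminal value $\xi$ and a time $t_*\in[0,T)$ with the following properties.
\begin{itemize}
\item[(i)] BSDE \eqref{BSDE} has a bounded solution on $[a,T]$ for every $a>t_*$, and $\limsup_{t\downarrow t_*}|Y_t|=\infty$ a.s.
\item[(ii)] It has no admissible solution on $[0,T]$.
\item[(iii)] For any smooth drivers $\et^j\to\et$, the classical solutions satisfy $\sup_t|Y^j_t|\to\infty$ a.s.
\end{itemize}
If the first level $\eta$ violates {\rm(C)}, one can take $k=2$.
\end{thm}

We need an elementary test for the failure of (C).

\begin{lem}\label{select}
Let $I_1,I_2,\dots$ be non-overlapping closed subintervals of $[0,T]$, ordered from right to left, and let $c>0$. Suppose that $\osc(\rho,I_n)\ge c/\sqrt n$ for all $n$ outside a set $\mathcal N$ with $\sum_{n\in\mathcal N}1/n<\infty$. Then $\rho$ violates {\rm(C)}.
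\end{lem}

\begin{proof}
By Kronecker's lemma, $\mathcal N$ has density zero. Its complement $n_1<n_2<\cdots$ therefore satisfies $n_j/j\to1$. Choose any $t_1\in I_{n_1}$. Given $t_j$, the lower bound on the oscillation provides $t_{j+1}\in I_{n_{j+1}}$ with $|\rho_{t_j}-\rho_{t_{j+1}}|\ge c/(2\sqrt{n_{j+1}})$. The sequence $(t_j)$ is strictly decreasing and contradicts (C).
\end{proof}

\begin{proof}[\bf Proof of the sufficiency part of Theorem \ref{main}]
Uniqueness and the BMO property follow from Propositions \ref{uniq} and \ref{ball}. We prove existence and the uniform bound together.

Fix $K$, $H$ and the dimensions. Call $a\in[0,T]$ \emph{reachable} if all data satisfying (H1)--(H3) admit solutions on $[a,T]$ with a common bound. Suppose that $0$ is not reachable, and let $t_*$ be the infimum of the reachable times. Proposition \ref{local} gives $t_*<T$. For $t>t_*$, let
\[
\Lambda(t):=\sup_{\xi,g,X}\Big\|\sup_{s\in[t,T]}|Y_s|\Big\|_\infty^2 .
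\]
This function is finite and nonincreasing. It tends to infinity as $t\downarrow t_*$. Otherwise Proposition \ref{local} would extend all solutions by a fixed length, and would make either $0$ or a time below $t_*$ reachable.

By Proposition \ref{ball}, if $R^2\ge\Lambda(a)\vee1$ and $8LR\,\eps(a,b)\le1$, then
\begin{equation}\label{Lam}
0\le\Lambda(a)-\Lambda(b)\le3R\,\eps(a,b)+28L^2R^2(b-a).
\end{equation}
In particular, $\Lambda$ is continuous on $(t_*,T]$. For all large $n$ we can thus choose $t_n$ with $\Lambda(t_n)=n$. These times decrease strictly. Put $I_n=[t_{n+1},t_n]$.

Suppose that $|I_n|\le1/(56L^2(n+1))$. We claim that
\[
\eps(t_{n+1},t_n)\ge\frac1{8L\sqrt{n+1}} .
\]
Indeed, if this failed, \eqref{Lam} with $R=\sqrt{n+1}$ would give $1\le\frac38+\frac12$. In view of \eqref{epsb}, there is consequently $c>0$ such that every large $n$ satisfies at least one of
\[
|I_n|\ge\frac cn,\qquad w(t_{n+1},t_n)\ge\frac cn,\qquad\osc(S,I_n)\ge\frac c{\sqrt n}.
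\]
Since $\sum_n(|I_n|+w(t_{n+1},t_n))\le T+w(0,T)$, the indices satisfying one of the first two inequalities have summable reciprocals. After a shift of the index, Lemma \ref{select} shows that $S$ violates (C). This proves (i)$\Rightarrow$(ii).
\end{proof}

\begin{cor}\label{four}
Let $p\le4$. Then $S$ satisfies {\rm(C)} if and only if $\eta$ does. Consequently, solvability of all systems does not depend on the lift of $\eta$, and it is equivalent to solvability of all systems of two equations.
\end{cor}

\begin{proof}
Since $|\eta_t-\eta_s|\le|S_t-S_s|$, one implication is immediate. Conversely, suppose that $|S_{t_n}-S_{t_{n+1}}|\ge c/\sqrt n$ for large $n$. By \eqref{chen} and $p\le4$,
\[
|S_t-S_s|\le C\big(|\eta_t-\eta_s|+w(s,t)^{1/2}\big).
\]
Hence $|\eta_{t_n}-\eta_{t_{n+1}}|\ge c'/\sqrt n$ unless $w(t_{n+1},t_n)\ge c'/n$. As above, Lemma \ref{select} shows that $\eta$ violates (C). The remaining assertions follow from Theorems \ref{main} and \ref{blow}.
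\end{proof}

\subsection{Examples}

\begin{ex}
Let $p\le2$. Then $\sum_n|S_{t_n}-S_{t_{n+1}}|^2<\infty$ along every decreasing sequence, so (C) holds. This covers the Young regime and its endpoint $p=2$.
\end{ex}

\begin{ex}[\bf Brownian drivers]\label{exB}
Let $p\le4$, and suppose that
\begin{equation}\label{mod}
|\eta_{t+h}-\eta_t|\le C\sqrt h\,\log^\alpha(e+1/h)
\end{equation}
holds with $\alpha=\frac12$. Assume that $|\eta_{t_n}-\eta_{t_{n+1}}|\ge c/\sqrt n$ for large $n$, and put $h_n=t_n-t_{n+1}$. Then $h_n\log(e+1/h_n)\ge c'/n$. For large $n$ this forces $h_n\ge n^{-2}$, and hence $h_n\ge c'/(n\log(e+n^2))$. This contradicts $\sum h_n\le T$, so (C) holds.

By L\'evy's modulus of continuity, the conclusion applies to the Stratonovich lift of a Brownian motion. Thus, outside a single null set of driving trajectories, \eqref{BSDE} is uniquely solvable for all $k$ and all data simultaneously.
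\end{ex}

\begin{ex}[\bf L\'evy's modulus is critical]\label{exZ}
Let $\alpha>\frac12$. Put $h_n=\kappa/(n\log^{2\alpha}(n+1))$, with $\kappa$ chosen so that $\sum h_n=T$, and let $t_n=\sum_{j\ge n}h_j$. Define a real path by $\eta_0=0$, $\eta_{t_n}=(-1)^n/\sqrt n$ and linear interpolation. It violates (C).

An increment over a length $h$ inside $[t_{n+1},t_n]$ is at most
\[
\frac{2h}{\sqrt n\,h_n}\le\frac{2\sqrt h}{\sqrt{nh_n}}\le C\sqrt h\log^\alpha(e+1/h).
\]
Each of these intervals contains a zero of $\eta$, so any increment is bounded by four increments of this type, each over no greater length. Hence \eqref{mod} holds. In particular, $\eta$ is H\"older continuous of every order below $\frac12$, and it defines a geometric $p$-rough path for every $p>2$. Thus global solvability holds for all geometric $p$-rough paths if and only if $p\le2$.
\end{ex}

\begin{ex}[\bf Fractional drivers]
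Let $\et$ be the canonical lift of a fractional Brownian motion with Hurst index $\mathsf h$. Here $\mathsf h\in(0,1)$ if $m=1$, and $\mathsf h\in(\frac14,1)$ if $m\ge2$ \cite{CQ}. For $\mathsf h\ge\frac12$, the first two examples show that (C) holds almost surely.

Let $\mathsf h<\frac12$, and divide $[T/(j+1),T/j]$ into $2^j$ equal intervals. On each of them, the increment of $\eta^1$ has modulus below $2^{-j/2}$ with probability at most $Cj2^{-j(1/2-\mathsf h)}$. By Markov's inequality and the Borel--Cantelli lemma, almost surely, for all large $j$, at least $2^{j-1}$ of these increments have modulus at least $2^{-j/2}$. List the corresponding intervals from right to left. The $n$-th one comes from a block with $2^j\le Cn$, where $C$ is random. By Lemma \ref{select}, $\eta$ violates (C). So almost every trajectory makes some system of two equations explode.
\end{ex}

\begin{rmk}
Example \ref{exZ} shows that neither the restriction $k=1$ in \cite{DF} nor the smallness and structural assumptions in \cite{LT} can simply be dropped, for any $p>2$. Example \ref{exB} shows that, under (H1)--(H4), none of them is needed for Brownian drivers.
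\end{rmk}

\subsection{Stability}

\begin{thm}[\bf Stability]\label{stab}
Assume {\rm(H1)--(H4)}, and let $S$ satisfy {\rm(C)}. Let $\et^j\to\et$, and let $\xi^j\to\xi$ in probability with $\|\xi^j\|_\infty\le K$. For all large $j$, the equation with driver $\et^j$ and terminal value $\xi^j$ has a bounded solution $(Y^j,Z^j)$, and
\[
\E\Big[\sup_t|Y^j_t-Y_t|^2+\int_0^T|Z^j-Z|^2\dd t\Big]\to0 .
\]
If $\xi^j=\xi$, then $\|Y^j-Y\|_\infty+\|Z^j-Z\|_\bmo\to0$, uniformly over all data satisfying {\rm(H1)--(H3)} with the given $K$.
\end{thm}

\begin{proof}
Let $R$ be the uniform bound of Theorem \ref{main}. The last assertion follows from Proposition \ref{pert}(i) and Lemma \ref{flow}. By its uniformity, it also compares the solutions for $(\et^j,\xi^j)$ and $(\et,\xi^j)$. Proposition \ref{pert}(ii) compares the latter solution with $(Y,Z)$.
\end{proof}

The drivers $\et^j$ need not satisfy (C). When they are smooth, $(Y^j,Z^j)$ is the Pardoux--Peng solution, and Theorem \ref{stab} is a Wong--Zakai theorem.

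\subsection{Application to PDEs}

Let $\theta(x)$, $\sigma(x)$, $\varphi(x)$ and $F(x,y,z)$ be smooth, with bounded derivatives of all positive orders. Assume that $\theta,\sigma,\varphi$ and $F(\cdot,0,0)$ are bounded, and that $\varphi$ and $F$ take values in $\R^k$. Let $X^{t,x}$ be the diffusion with coefficients $(\theta,\sigma)$ that equals $x$ on $[0,t]$, and let $\mathcal L$ be its generator. Let $Y^{t,x}$ solve \eqref{BSDE} with $X=X^{t,x}$, $\xi=\varphi(X_T)$ and $g(s,y,z)=F(X_s,y,z)$. For a $C^1$ driver, $u(t,x)=Y_t^{t,x}$ is deterministic and is a classical solution of
\begin{equation}\label{PDE}
\partial_tu+\mathcal Lu+F(x,u,\nabla u\,\sigma)+H(x,u)\dot\eta_t=0,\qquad u(T,\cdot)=\varphi ;
\end{equation}
see \cite{PP92}.

\begin{thm}
Let $S$ satisfy {\rm(C)}, and let $\et^j\to\et$ be $C^1$ drivers. The corresponding solutions $u^j$ of the system \eqref{PDE} converge uniformly on $[0,T]\times\R^l$ to the bounded continuous function $u(t,x)=Y^{t,x}_t$. In particular, the limit does not depend on the approximating sequence.
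\end{thm}

\begin{proof}
Assumptions (H1)--(H3) hold with one constant $K$ for all $(t,x)$. The result is therefore the last assertion of Theorem \ref{stab}.
\end{proof}

\section{The proof of the necessity part of Theorem \ref{main}}

In this section we prove Theorem \ref{blow}. We first arrange the plane so that a short tangential step can select any prescribed value of the vector field. We then construct a discrete chain that comes down from infinity, and show that the solution of the BSDE follows it.

\subsection{A geometric lemma}

Let $Q_1=\{y\in\R^2:|y_2|\ge|y_1|+1\}$ and $Q_2=\{y\in\R^2:|y_1|\ge|y_2|+1\}$. Given an integer $J\ge1$, put
\[
\Sigma_j:=\{y\in Q_1:y_1\in j+J\mathbb Z\}\cup\{y\in Q_2:y_2\in j+J\mathbb Z\},\qquad j=1,\dots,J .
\]
These sets are at mutual distance at least $1$.

\begin{lem}\label{geo}
There is $\ell=\ell(J)\ge1$ with the following property. For each $P\in\R^2$ and each $j$, there are $P^+,P^-\in\Sigma_j$ such that $P$ lies on the segment $[P^-,P^+]$ and
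\[
|P^\pm-P|\le\ell,\qquad|P^\pm|^2\le|P|^2+\ell^2 .
\]
\end{lem}

\begin{proof}
Call a closed segment \emph{good} if, for $i=1$ or $i=2$, it lies in $Q_i$ and the coordinate $y_i$ varies along it by at least $J$. A good segment meets every $\Sigma_j$. Goodness is preserved by the symmetries of the square. Put $\ell_0=4J+2$ and $\ell=60\ell_0$.

Suppose first that $|P|\ge10\ell_0$, and let $\tau$ be a unit vector orthogonal to $P$. By Pythagoras' theorem, it is enough to show that each of the two segments $\{P\pm s\tau:0\le s\le\ell_0\}$ contains a good one. By symmetry we may take
\[
P=|P|(\sin\alpha,\cos\alpha),\qquad\tau=(\cos\alpha,-\sin\alpha),\qquad0\le\alpha\le\pi/4 .
\]
If $\alpha\le\pi/6$, the second coordinate of $P$ exceeds the first by at least $3\ell_0$. Both segments then lie in $Q_1$, and $y_1$ moves along them with speed at least $\frac12$. Hence they are good.

If $\alpha>\pi/6$, both coordinates stay positive and move with speed at least $\frac12$, while $y_2-y_1$ moves with speed at least $1$. The part of either segment outside $Q_1\cup Q_2$ is thus an interval of length at most $2$. What remains contains a closed segment of length $2J$ inside a single $Q_i$, and this segment is good.

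Suppose now that $|P|<10\ell_0$. The two segments $\{P\pm s(1,2):21\ell_0\le s\le22\ell_0\}$ lie in $Q_1$ and are good. All their points are within distance $\ell$ of both $P$ and the origin.
\end{proof}

\subsection{The exploding solution}

\begin{proof}[\bf Proof of Theorem \ref{blow}]
The first four steps treat the case where $\eta$ violates (C). In them we set $\rho=\eta$, $q=m$ and $k=2$. The last step treats the general case.

\medskip
\textbf{First Step: the fields and the time grid.} There are $c>0$ and times $t_n\downarrow t_*$ such that $|\rho_{t_n}-\rho_{t_{n+1}}|\ge c/\sqrt n$ for large $n$. For such $n$, choose a coordinate $i_n\in\{1,\dots,q\}$ for which
\[
\Delta_n:=\rho^{i_n}_{t_n}-\rho^{i_n}_{t_{n+1}}\qquad\text{satisfies}\qquad|\Delta_n|\ge\frac c{\sqrt{qn}} .
\]
Let $\mathcal V=\{(\pm1,0),(0,\pm1)\}$ and $J=4q$. Relabel the sets $\Sigma_j$ as $\Sigma_{i,v}$, with $1\le i\le q$ and $v\in\mathcal V$. With $\ell$ from Lemma \ref{geo}, put
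\[
D=(\ell+1)^2\ge4,\qquad\lambda=\frac{8D\sqrt q}c,\qquad a_n=\lambda|\Delta_n|\ge\frac{8D}{\sqrt n}.
\]
Choose $h_1,\dots,h_q\in C_b^\infty(\R^2;\R^2)$ such that
\begin{equation}\label{plateau}
h_i=\lambda v\quad\text{and}\quad h_{i'}=0\ \ (i'\ne i)\qquad\text{within distance }\tfrac13\text{ of }\Sigma_{i,v}.
\end{equation}
Such fields are obtained by mollifying the indicators of the $\frac25$-neighbourhoods of the sets $\Sigma_{i,v}$ at scale $\frac1{20}$. Set $H_i=-h_i$, so that $\Psi$ is the flow of $\dd y=\sum_ih_i(y)\dd\rho^i$.

Fix $n_0=4^{j_0}\ge16D$ so large that the bounds above hold for $n\ge n_0$ and
\begin{equation}\label{oscs}
\lambda\osc(\rho,[t_*,t_{n_0}])\le\tfrac1{10}.
\end{equation}
In particular, $a_n\le\frac1{10}$. For $n\ge n_0$, put $R_n=8\sqrt n$. Choose $s_n\in(t_{n+1},t_n)$ so close to $t_{n+1}$ that $[t_{n+1},s_n]$ is $R_n$-short and
\begin{equation}\label{sn}
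10LR_n\sqrt{\delta(t_{n+1},s_n)}+\lambda|\rho_{s_n}-\rho_{t_{n+1}}|\le2^{-n}.
\end{equation}
The sign and the modulus of $B^1_{s_n}-B^1_{t_{n+1}}$ provide a fair coin and an independent uniform random variable. Both are $\F_{s_n}$-measurable and independent of $\F_{t_{n+1}}$.

\medskip
\textbf{Second Step: a chain coming down from infinity.} We define a transition from $\xi_{n+1}\in\R^2$ to $\xi_n\in\R^2$, for $n\ge n_0$. Time moves forward as $n$ decreases. The transition has three parts.
\begin{itemize}
\item[(a)] If $n=4^j-1$ for some $j$, toss the $n$-th coin. Put $P_n=(2^j,0)$ on heads and $P_n=2\xi_{n+1}-(2^j,0)$ on tails. For all other $n$, put $P_n=\xi_{n+1}$.
\item[(b)] Choose $v_n\in\mathcal V$ with $\langle P_n,v_n\rangle\le-|P_n|/2$, and let $v_n'=\operatorname{sgn}(\Delta_n)v_n$. Take points $P_n^\pm\in\Sigma_{i_n,v_n'}$ from Lemma \ref{geo}. Use the $n$-th uniform variable to select $M_n\in\{P_n^-,P_n^+\}$, with probabilities that make its mean $P_n$.
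\item[(c)] Put $\xi_n=M_n+a_nv_n=M_n+\lambda v_n'\Delta_n$.
\end{itemize}
The choices of $v_n$ and $P_n^\pm$ are fixed functions of $(n,P_n)$.

Almost surely, infinitely many of the coins in (a) show heads. After a head, the chain no longer depends on its previous value. Hence the chains started at different heads agree wherever both are defined. This defines $\xi_n$ for all $n\ge n_0$. All these variables take countably many values, so no measurable selection is needed. The variables $P_n,v_n',M_n,\xi_n$ are $\F_{s_n}$-measurable.

We next bound the chain. By Lemma \ref{geo},
\[
|\xi_n|^2\le|P_n|^2+\ell^2+2a_n\big(-\tfrac12|P_n|+\ell\big)+a_n^2\le|P_n|^2-a_n|P_n|+D .
\]
If $|P_n|\ge\sqrt n/4$, then $a_n|P_n|\ge2D$, and so $|\xi_n|^2\le|P_n|^2-a_n|P_n|/2\le(|P_n|-a_n/4)^2$. If $|P_n|<\sqrt n/4$, then $|\xi_n|\le|P_n|+\ell+1\le\sqrt n/2$, because $n\ge16D$. In both cases,
\begin{equation}\label{down}
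|\xi_n|\le\max\Big\{|P_n|-\frac4{\sqrt n},\ \frac{\sqrt n}2\Big\}.
\end{equation}

Suppose that $|P_{4^j-1}|\le3\cdot2^j$. This is true on heads, and it is true on tails provided $|\xi_{4^j}|\le2^j$. Iterating \eqref{down} gives
\[
|\xi_{4^j-r}|\le\max\{3\cdot2^j-4r2^{-j},\,2^{j-1}\},\qquad1\le r\le3\cdot4^{j-1}.
\]
The last value of $r$ gives $|\xi_{4^{j-1}}|\le2^{j-1}$. Starting from an arbitrarily remote head, we see by induction that these bounds hold for every $j>j_0$. Consequently,
\begin{equation}\label{chain}
|\xi_n|\le6\sqrt n,\qquad|M_n|\le7\sqrt n,\qquad\E_{t_{n+1}}M_n=\xi_{n+1}\qquad(n\ge n_0).
\end{equation}
The identity holds because (a) and (b) preserve the conditional mean. On the other hand, $|\xi_{4^j-1}|\ge2^j-\ell-1$ on heads. Therefore
\begin{equation}\label{unb}
\limsup_{n\to\infty}|\xi_n|=\infty\qquad\text{a.s.}
\end{equation}

\medskip
\textbf{Third Step: the solution follows the chain.} Take the bounded terminal value
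\[
\xi:=\Psi_{t_{n_0},T}(\xi_{n_0}).
\]
We prove by induction on $n\ge n_0$ that \eqref{BSDE} has a bounded solution on $[t_n,T]$ with
\begin{equation}\label{shadow}
e_n:=\|Y_{t_n}-\xi_n\|_\infty\le\sum_{n_0\le r<n}2^{-r}\le\tfrac1{10}.
\end{equation}
For $n=n_0$, take $Y_t=\Psi_{t_{n_0},t}(\xi_{n_0})$ and $Z=0$. The process $U$ is then constant in time, so this is a solution, and $e_{n_0}=0$.

Assume \eqref{shadow} for $n$. On $[s_n,t_n]$, let $Z$ be the integrand in the martingale representation of $\E_tY_{t_n}$, and put
\[
Y_t:=\E_tY_{t_n}-\lambda v_n'\big(\rho^{i_n}_{t_n}-\rho^{i_n}_t\big).
\]
This process is bounded and adapted. Since $\xi_n$ is $\F_{s_n}$-measurable, rule (c) gives
\begin{equation}\label{YM}
Y_t=M_n+\E_t[Y_{t_n}-\xi_n]+\lambda v_n'\big(\rho^{i_n}_t-\rho^{i_n}_{t_{n+1}}\big).
\end{equation}

Let $|y-Y_t|\le\frac1{10}$. By \eqref{oscs}, \eqref{shadow} and \eqref{YM}, the path $r\mapsto y+\lambda v_n'(\rho^{i_n}_r-\rho^{i_n}_t)$, $r\in[t,t_n]$, stays within distance $\frac3{10}$ of $M_n\in\Sigma_{i_n,v_n'}$. The fields are constant there by \eqref{plateau}, so this path solves the rough differential equation. Thus
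\begin{equation}\label{transl}
\Psi_{t,t_n}(y)=y+\lambda v_n'\big(\rho^{i_n}_{t_n}-\rho^{i_n}_t\big)\qquad\text{for }|y-Y_t|\le\tfrac1{10}.
\end{equation}
It follows that $U_t=\E_tY_{t_n}$, and that $D\Psi=I$ and $D^2\Psi=0$ at $Y_t$. By Definition \ref{def}, $(Y,Z)$ is a solution on $[s_n,t_n]$. Moreover, \eqref{YM} gives
\[
\|Y_{s_n}-M_n\|_\infty\le e_n+\lambda|\rho_{s_n}-\rho_{t_{n+1}}|.
\]

In particular, $\|Y_{s_n}\|_\infty\le R_n$, so Proposition \ref{local} extends the solution to $[t_{n+1},s_n]$. By \eqref{chain}, \eqref{near} and \eqref{sn},
\[
e_{n+1}\le\|Y_{t_{n+1}}-\E_{t_{n+1}}Y_{s_n}\|_\infty+\|Y_{s_n}-M_n\|_\infty\le e_n+2^{-n}.
\]
This completes the induction.

\medskip
\textbf{Fourth Step: conclusion.} Assertion (i) follows from \eqref{unb} and \eqref{shadow}.

By Proposition \ref{uniq}, an admissible solution on $[0,T]$ would agree with $Y$ on every $[t_n,T]$. Its paths are continuous on $[0,T]$, which contradicts (i). This proves (ii).

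Let $\et^j\to\et$ be smooth drivers, and fix $n$. For large $j$, Proposition \ref{pert}(i) and Lemma \ref{flow} give bounded solutions on $[t_n,T]$ that converge to $Y$ in $\|\cdot\|_\infty$. They are square integrable solutions of Lipschitz BSDEs, so they coincide with the classical solutions $Y^j$. Hence
\[
\liminf_{j\to\infty}\sup_{t\in[0,T]}|Y^j_t|\ge\sup_{t\in[t_n,T]}|Y_t|\qquad\text{a.s.}
\]
Letting $n\to\infty$ proves (iii).

\medskip
\textbf{Fifth Step: the general case.} Suppose only that $S$ violates (C). Take $\rho=S$ and $q=\dim E$, and choose $h_1,\dots,h_q$ as in the first step. For $e\in E$, write $h(y)e=\sum_ih_i(y)e^i$. We add components that reproduce the path $S$.

Let $\mathbf b_1,\dots,\mathbf b_m$ be the standard basis of $\R^m$. Let $\chi\in C_c^\infty(E)$ equal $1$ near the range of $S$. On $\R^k=\R^2\times E$, define the $C_b^\infty$ fields
\[
H_i(y,\mathsf s):=-\chi(\mathsf s)\big(h(y)(\mathsf s\otimes\mathbf b_i),\ \mathsf s\otimes\mathbf b_i\big),\qquad i=1,\dots,m .
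\]
Since $\dd S=S\otimes\dd\et$, the flow started from $(y,S_t)$ at time $t$ is
\begin{equation}\label{aux}
r\mapsto\big(y+h(y)(S_r-S_t),\ S_r\big),
\end{equation}
as long as the first component stays in an open set on which $h$ is constant. This is clear for smooth drivers, and it passes to the limit.

The $E$-component of $\Psi$ depends only on $\mathsf s$. The $E$-component of a bounded solution therefore solves a rough BSDE of its own. The pair $(S,0)$ solves that equation too. By Proposition \ref{uniq}, if the $E$-component equals $S_b$ at time $b$, then it equals $S_t$ at all earlier times, with zero martingale integrand.

Now choose the times $s_n$ with $R_n=8\sqrt n+\sup_t|S_t|$, and build the chain as in the second step. In the third step, read a planar state $y$ at time $t$ as $(y,S_t)$. Thus $\xi=\Psi_{t_{n_0},T}(\xi_{n_0},S_{t_{n_0}})$. On $[s_n,t_n]$, the $E$-component of $Z$ vanishes, so \eqref{defsol} involves only derivatives of $\Psi$ in the planar variable. These are given by \eqref{aux}, which replaces \eqref{transl}. On $[t_{n+1},s_n]$, the $E$-component of the solution from Proposition \ref{local} is exactly $S$, as just shown. Hence \eqref{shadow} holds for the planar component, and the fourth step applies unchanged.
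\end{proof}

\begin{rmk}
For a given $m$, the planar fields depend on the driver only through the factor $\lambda$. The terminal value, by contrast, depends on the driver and on infinitely many increments of $B$. The proof therefore does not decide whether (C) is necessary for Markovian data, that is, for the system \eqref{PDE}. Unbounded terminal values are not treated here either.
\end{rmk}

\begin{thebibliography}{99}\small

\bibitem{BS} D. Becherer, Y. Sun, Rough backward SDEs with discontinuous Young drivers, arXiv preprint, 2025.

\bibitem{BC} P. Briand, F. Confortola, BSDEs with stochastic Lipschitz condition and quadratic PDEs in Hilbert spaces, Stochastic Process. Appl. 118 (2008), 818--838.

\bibitem{CQ} L. Coutin, Z. Qian, Stochastic analysis, rough path analysis and fractional Brownian motions, Probab. Theory Related Fields 122 (2002), 108--140.

\bibitem{Dar} R. W. R. Darling, Constructing gamma-martingales with prescribed limit, using backwards SDE, Ann. Probab. 23 (1995), 1234--1261.

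\bibitem{DF} J. Diehl, P. Friz, Backward stochastic differential equations with rough drivers, Ann. Probab. 40 (2012), 1715--1758.

\bibitem{DZ} J. Diehl, J. Zhang, Backward stochastic differential equations with Young drift, Probab. Uncertain. Quant. Risk 2 (2017), article 5.

\bibitem{EH} N. El Karoui, S.-J. Huang, A general result of existence and uniqueness of backward stochastic differential equations, Pitman Res. Notes Math. Ser. 364, Longman, 1997, 27--36.

\bibitem{FHT} S. Fan, Y. Hu, S. Tang, Systems of quadratic BSDEs with unbounded terminal data, arXiv:2611.29271, 2026.

\bibitem{FdR} C. Frei, G. dos Reis, A financial market with interacting investors: does an equilibrium exist?, Math. Financ. Econ. 4 (2011), 161--182.

\bibitem{FV} P. Friz, N. Victoir, Multidimensional Stochastic Processes as Rough Paths, Cambridge University Press, 2010.

\bibitem{Ken} W. S. Kendall, Probability, convexity, and harmonic maps with small image I: uniqueness and fine existence, Proc. London Math. Soc. 61 (1990), 371--406.

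\bibitem{Kob} M. Kobylanski, Backward stochastic differential equations and partial differential equations with quadratic growth, Ann. Probab. 28 (2000), 558--602.

\bibitem{KS} R. V. Kohn, S. Serfaty, A deterministic-control-based approach to motion by curvature, Comm. Pure Appl. Math. 59 (2006), 344--407.

\bibitem{LZF} X. Li, Y. Zhang, S. Fan, Weighted solutions of random time horizon BSDEs with stochastic monotonicity and general growth generators and related PDEs, arXiv preprint, 2024.

\bibitem{LT} J. Liang, S. Tang, Multidimensional backward stochastic differential equations with rough drifts, arXiv preprint, 2023.

\bibitem{Lyons} T. Lyons, Differential equations driven by rough signals, Rev. Mat. Iberoamericana 14 (1998), 215--310.

\bibitem{PP90} E. Pardoux, S. Peng, Adapted solution of a backward stochastic differential equation, Systems Control Lett. 14 (1990), 55--61.

\bibitem{PP92} E. Pardoux, S. Peng, Backward stochastic differential equations and quasilinear parabolic partial differential equations, Lect. Notes Control Inf. Sci. 176, Springer, 1992, 200--217.

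\bibitem{PP94} E. Pardoux, S. Peng, Backward doubly stochastic differential equations and systems of quasilinear SPDEs, Probab. Theory Related Fields 98 (1994), 209--227.

\bibitem{PW} J. G. Propp, D. B. Wilson, Exact sampling with coupled Markov chains and applications to statistical mechanics, Random Structures Algorithms 9 (1996), 223--252.

\bibitem{Spe} J. Spencer, Balancing games, J. Combin. Theory Ser. B 23 (1977), 68--74.

\bibitem{Tev} R. Tevzadze, Solvability of backward stochastic differential equations with quadratic growth, Stochastic Process. Appl. 118 (2008), 503--515.

\bibitem{Wang} S. Wang, Universal existence and generic uniqueness for quadratic BSDE systems in a two-player stochastic differential game, arXiv:2609.29762, 2026.

\bibitem{ZLHF} Y. Zhang, X. Li, Y. Hu, S. Fan, Solvability of BSDEs with possibly unbounded stochastic coefficients on a general weighted $L^p$ space, arXiv:2603.13873, 2026.

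\end{thebibliography}
\end{document}
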